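\documentclass[12pt, letterpaper]{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\T}{{\cal T}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\MG}{M_{\rm GUT}}

\begin{document}

\title{\textbf{A Hidden Chamber in the Pyramid}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\normalsize
\noindent
The hidden sector Landau pole of the Pyramid Scheme can be removed by a line of fixed points. This was thought to eliminate both the dark matter candidate and the light pseudo-Nambu-Goldstone boson, and keeping dark matter alone required lowering the confinement scale from 5 to 2 TeV. We show that neither sacrifice is necessary. The fixed line preserves two commuting, anomaly free flavor charges, which is the largest possible number. If the masses of two trianons with identical gauge quantum numbers are interchanged, one charge becomes the baryon number of the confining $N_F=N_C=3$ theory, and the other stabilizes a hadron. No fields are added. Using a renormalization group invariant, we prove at lowest non-trivial order that an explicit open set of couplings stays near the fixed line from the unification scale to the trianon masses, with the standard model and singlet interactions included. This set contains flows that confine at 5 TeV. We also find that the fixed line protects gauge coupling unification. As in the original model, the Goldstone boson requires a vacuum on the baryonic branch.
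\end{abstract}

\newpage
\tableofcontents
\vspace{1cm}

\section{Introduction: The Price of the Fixed Line}\label{sec:intro}

The Pyramid Scheme \cite{BF1,BF2} combines direct mediation of supersymmetry (SUSY) breaking with trinification. Its hidden sector is an $SU_P(3)$ gauge theory with nine flavors, grouped into three triplets of trianons $\T_{1,2,3}$. Six flavors are heavy, and the other three confine at a scale $\Lambda_3\sim5$ TeV. In the original model each triplet has its own pyrma-baryon number. Spontaneous breaking of the light one gives a pseudo-Nambu-Goldstone boson (PNGB), the pyrmion, and the heavy ones stabilize dark matter.

That model has a Landau pole at a few hundred TeV \cite{BF2}. Banks, Fortin and Kathrein \cite{BFK} removed the pole by adding the operators $\det\T_i$, which drive the theory to a known fixed line \cite{PW,LS}. Each operator violates one pyrma-baryon number. They concluded that the fixed line has no dark matter, and that a model with dark matter must omit one operator and accept $\Lambda_3\lesssim2$ TeV. Later work kept this compromise \cite{BT1,BT2,B14}. The review \cite{B14} quotes the same bound, and mentions an unexplored candidate in the singlet sector as a possible way back to the fixed line. We know of no subsequent improvement.

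In this paper we recover both features on the fixed line itself. The table compares our model with the findings of \cite{BFK}, for trianon thresholds at 9, 12 and 15 TeV and no pole below $\MG$.
\begin{equation*}
\begin{array}{|l||ccc|}\hline
\text{Cubic operators} & \Lambda_3 & \text{Dark matter} & \text{PNGB}\\\hline\hline
\text{Zero or one} & \lesssim0.3\text{ or }0.9\text{ TeV} & \text{yes} & \text{yes}\\
\text{Two} & \lesssim2\text{ TeV} & \text{yes} & \text{no}\\
\text{Three} & 5\text{ TeV} & \text{none found} & \text{no}\\\hline
\text{Three, this paper} & 5\text{ TeV} & \text{yes} & \text{yes}\\\hline
\end{array}
\end{equation*}
Two facts make this possible. A conserved flavor charge obstructs the fixed line only through its trace over the nine flavors. The baryon number of the three light flavors can be extended to a traceless charge, provided the light flavors are not one of the triplets $\T_i$. Trinification allows such a choice with no change in the gauge quantum numbers at any threshold.

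Several ingredients are known. The flavor symmetry of the isolated fixed line, and the general relation between symmetries and exact marginality, are discussed in \cite{LS,GKSTW,Kol}. Flavor numbers have often been used to stabilize hidden hadrons \cite{KOS,ARSV}. Renormalization group (RG) invariants are routinely built from the NSVZ equation and the non-renormalization theorem \cite{NSVZ,AM,RS}. Sato, Yanagida and Yonekura \cite{SYY} used Yukawa couplings in a conformal sector to reduce the effect of strongly coupled messengers on standard model running. What is new here is the misaligned spectrum and its consequences (section \ref{sec:sym}), and the analytic bounds on the flow (section \ref{sec:RG} and Appendix \ref{app:bounds}).

\subsection{The Lagrangian}

The trianon $\T_i$ transforms as $(3_P,\bar3_i)$, where $i$ labels the trinification factors. The left-handed quarks lie in $(\bar3_2,3_3)$ and the antiquarks in $(3_1,\bar3_3)$. This fixes the hypercharges in the decomposition
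\begin{equation}
\T_1=(U,D_1,D_2),\qquad \T_2=(Q,D_3),\qquad \T_3=C .
\end{equation}
They are listed below, together with two global charges to be used shortly.\footnote{The table in the appendix of \cite{BFK} has the opposite relative sign for the hypercharges of $\T_1$ and $\T_2$, which does not matter for the $\beta$-functions computed there. Our sign follows from the field content in section 1.1 of that paper. As a check, $\T_1\bar\T_2$ transforms like the lepton multiplet $(\bar3_1,3_2)$, and so must contain two neutral singlets.} All these fields are $SU_P(3)$ triplets, and the barred fields are in the conjugate representations.
\begin{equation*}
\begin{array}{|c||ccc|cc|}\hline
 & SU_C(3) & SU_L(2) & U_Y(1) & N_1 & N_2\\\hline\hline
U & 1 & 1 & 2/3 & -1 & -1\\
D_1 & 1 & 1 & -1/3 & 1 & 0\\
D_2 & 1 & 1 & -1/3 & 0 & 1\\\hline
Q & 1 & 2 & 1/6 & 0 & 0\\
D_3 & 1 & 1 & -1/3 & 0 & 0\\\hline
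C & \bar3 & 1 & 0 & 0 & 0\\\hline
\end{array}
\end{equation*}
Below $\MG\simeq2\times10^{16}$ GeV we use the superpotential in the appendix of \cite{BFK},
\begin{multline}\label{W}
W=\big[u_1\,UD_1D_2+u_2\,Q_1Q_2D_3+u_3\,C_1C_2C_3+(\text{barred fields, couplings }\bar u_i)\big]\\
+\sum_f(m_f+y_{if}S_i)f\bar f+\mu_i^2S_i+(\mu_H+\beta_iS_i)H_uH_d+W_{\rm std}+W_0 .
\end{multline}
Triple products are contracted with the $SU_P(3)$ epsilon tensor, so the bracket contains the operators $\det\T_i$ and $\det\bar\T_i$. The $S_i$ are three singlets and $W_{\rm std}$ contains the usual quark and lepton couplings. We also keep the $Z_8$ R-symmetry of \cite{BFK}, under which trianons and singlets have charge 6, and which is broken by $m_f$, $\mu_i^2$, $\mu_H$ and $W_0$.

The masses need only respect the low energy gauge group \cite{BF1}. We choose
\begin{equation}\label{masses}
m_Q=m_{D_1}=9\text{ TeV},\qquad m_C=12\text{ TeV},\qquad m_U=m_{D_2}=m_{D_3}=15\text{ TeV}.
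\end{equation}
This is the spectrum of \cite{BFK} with $m_{D_1}$ and $m_{D_3}$ interchanged. The exact degeneracies are only for ease of comparison.

\section{Symmetries}\label{sec:sym}

Every term in \eqref{W} conserves $N_1$ and $N_2$. Both charges are vector-like, so they have no gauge or gravitational anomalies. They are therefore exact symmetries of \eqref{W}, with all six cubic couplings present.

The form of \eqref{W} can be enforced by a discrete subgroup $Z_2\times Z_3$. The $Z_2$ is $(-1)^{N_2}$, which acts on the trianons as the center of an $SU(2)\subset SU_1(3)$. The $Z_3$ is $N_1+N_2$ modulo 3, which multiplies all of $\T_1$ by $e^{2\pi i/3}$. The three $D_a$ have distinct charges under this group, so they cannot mix, and among the operators $UD_aD_b$ and $Q_1Q_2D_a$ only those in \eqref{W} are invariant. A Yukawa coupling of two trianons to a standard model field would require that field to have R-charge 6. The R-charges of \cite{BFK} are
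\begin{equation}\label{R}
(q,u^c,d^c,l,e^c,H_u,H_d)=(5,1,5,1,1,4,0),
\end{equation}
so there is no such coupling.

No other cubic superpotential does better. The most general one allowed by the gauge symmetry is
\begin{equation}
\tfrac12a_c\,\epsilon^{abc}\,UD_aD_b+b^c\,Q_1Q_2D_c+u_3\,C_1C_2C_3 ,
\end{equation}
plus a similar expression in the barred fields. Its contribution $\rho$ to the one-loop anomalous dimension matrix is
\begin{equation}
\rho_U=2|a|^2,\quad\rho_Q=2|b|^2,\quad\rho_C=2|u_3|^2,\quad\rho_D=2|a|^2(1-P_a)+2|b|^2P_b ,
\end{equation}
where $P_a$ and $P_b$ are rank one projectors determined by $a$ and $b$. We show in section \ref{sec:trace} that a fixed point requires $\rho\propto1$. This forces $|a|=|b|$ and $P_a=P_b$, and a unitary rotation of the $D_a$ then gives the bracket in \eqref{W}. Apart from hypercharge, the continuous symmetry of this cubic that commutes with the gauge group is a $U(2)$ acting on $D_{1,2}$, with a compensating phase on $U$. The mass terms determine the action on the barred fields. Thus a fixed line admits at most two commuting trianon charges, and $N_{1,2}$ attain this number.

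\subsection{The Pyrmion}

With the masses \eqref{masses}, the light flavors are $(Q,D_1)$. They have the gauge quantum numbers of $\T_2$, and their baryon
\begin{equation}
B=Q_1Q_2D_1
\end{equation}
is a standard model singlet. Unlike $\det\T_2$, it does not appear in the superpotential. It has $N_1=1$ and $N_2=0$, so no term linear in $B$ can be generated by integrating out the heavy fields.

Let $M$ be the light meson matrix, with doublet block $M_Q=Q\bar Q$, and write $M_{ab}=D_a\bar D_b$ and $\hat m_f=m_f+y_{if}S_i$. Tree level exchange of $U$ and $D_3$ gives
\begin{equation}\label{quartic}
\delta W=-\kappa_1(M_{11}M_{22}-M_{12}M_{21})-\kappa_2\det M_Q,\qquad
\kappa_1=\frac{u_1\bar u_1}{\hat m_U},\quad\kappa_2=\frac{u_2\bar u_2}{\hat m_{D_3}} .
\end{equation}
The first term drops out when $D_2$ is removed. To leading order in the inverse heavy masses, Seiberg's description of the confined theory \cite{Seiberg} gives
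\begin{multline}
W_{\rm eff}=X(\det M-B\bar B-\Lambda^6)+\hat m_Q\tr M_Q+\hat m_{D_1}M_{11}-\kappa_2\det M_Q\\
+\mu_i^2S_i+(\mu_H+\beta_iS_i)H_uH_d ,
\end{multline}
where $X$ is a Lagrange multiplier and $\Lambda$ is the holomorphic scale.

SUSY is broken by the mechanism of \cite{BF2} if the vector $\mu_i^2$ lies outside the span of $\beta_i$ and the $y_{if}$, because one singlet then appears in $W$ only linearly. We impose this condition, which is radiatively stable. It holds for generic $\mu_i^2$ if, as in \cite{BF1}, a single combination of singlets couples to the trianons.

All F-term equations other than those of the singlets are solved by a block diagonal $M$ with
\begin{equation}
X=H_{u,d}=\hat m_{D_1}=0,\qquad M_Q=\frac{\hat m_Q}{\kappa_2}\,{\bf 1},\qquad B\bar B=\det M-\Lambda^6 .
\end{equation}
The baryonic branch of \cite{BF1,BF2} therefore survives. Any vacuum with $B\neq0$ breaks $N_1$ and has an exact Goldstone boson. Whether the minimum lies on this branch depends on the K\"ahler potential. We assume that it does, as in \cite{BF1}. If it does not, the pyrmion is absent but the stability argument below still applies.

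Stellar cooling requires a small pyrmion mass \cite{BH}. The soft term $\delta m\,D_1\bar D_3$ supplies one, since it generates $-\epsilon B$ with $\epsilon=u_2\,\delta m/\hat m_{D_3}$. Dimensional analysis gives a squared mass of order $\epsilon\Lambda_3^2$, so that an MeV corresponds to $\epsilon\sim10^{-13}\sim\Lambda_3/\MG$. This term breaks $N_1$ and the $Z_3$, which makes its small size technically natural. It conserves $N_2$ and does not affect the running of dimensionless couplings.

\subsection{Dark Matter}

The charge $N_2$ acts trivially on the light flavors, the singlets and the standard model. It is therefore unbroken in every vacuum of the low energy theory, and the lightest hadron carrying it is stable. If $(-1)^{N_2}$ is exact, the lightest odd hadron remains stable in the presence of arbitrary higher dimension operators. The same argument applies to the masses used in \cite{BFK}, so the fixed line model of that paper already contains stable hadrons.

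The lightest such hadron should be a standard model singlet. We can verify this when $\hat m_{D_2}$ is well below the strong scale $\Lambda_4$ of the theory with four flavors $(Q,D_1,D_2)$. That theory has a smooth K\"ahler potential at the origin and the superpotential \cite{Seiberg}
\begin{equation}
W=\frac{B^iM_{ij}\bar B^j-\det M}{\Lambda_4^5}+\hat m_{D_2}M_{22}+\delta W .
\end{equation}
Here the indices 1 and 2 denote $D_1$ and $D_2$, the baryon $B^j$ omits flavor $j$, and $\delta W$ is given by \eqref{quartic}. We work in the SUSY limit with $\hat m_Q=\hat m_{D_1}=0$, at the symmetric point of the baryonic branch,
\begin{equation}
M=0,\qquad B^2\bar B^2=-\hat m_{D_2}\Lambda_4^5,\qquad|B^2|=|\bar B^2| .
\end{equation}
The light fields with $N_2=1$ are $(M_{2j},B^j)$, and those with $N_2=-1$ are $(M_{j2},\bar B^j)$, where $j\neq2$. They are neutral singlets for $j=1$ and weak doublets otherwise. After canonical normalization, the mass matrix pairing them is
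\begin{equation}
\begin{pmatrix}k\,\delta_{j1}&b\\ \bar b&0\end{pmatrix},\qquad
|b|=|\bar b|\sim|\hat m_{D_2}\Lambda_4|^{1/2},\qquad k\sim\kappa_1\Lambda_4^2 .
\end{equation}
For $|b|,|k|\ll|\Lambda_4|$, flavor symmetry makes $b$ independent of $j$ at leading order. The masses are
\begin{equation}
m_{\rm doublet}=|b|,\qquad m_{\rm singlet}=\sqrt{|b|^2+|k|^2/4}\pm|k|/2 .
\end{equation}
The lightest state is thus a singlet, a mixture of $D_2\bar D_1$ and $Q_1Q_2D_2$. For $|b|\ll|k|$ it is parametrically lighter than the doublets, whatever the unknown K\"ahler coefficients. The splitting is proportional to $u_1\bar u_1$, so it is produced by the same couplings that remove the Landau pole. The ordering persists as long as SUSY breaking and electroweak corrections are smaller than the gap. At the particular masses \eqref{masses}, stability is still exact but the ordering is a strong coupling question.

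The colored hadrons need not be stable. By \eqref{R}, the operator $(C\bar D_3)u^cd^c/\MG$ has R-charge 2 modulo 8. It conserves $N_{1,2}$ and allows a hadron containing $C$ to decay by emitting quarks.

\section{Renormalization Group Flow}\label{sec:RG}

We now study the flow between $\MG$ and the highest threshold $m=15$ TeV, a range of about 28 e-folds. Unless stated otherwise we use the equations listed in the appendix of \cite{BFK}, which are of two-loop order for gauge couplings and one-loop order for Yukawa couplings \cite{MV}. Define
\begin{equation}
x=\frac{8\pi^2}{g_P^2},\qquad\tau=\frac{1}{16\pi^2}\ln\frac{\MG}{\mu},\qquad Y_f=\sum_i|y_{if}|^2 .
\end{equation}
Let $A$ run over the six multiplets $\T_i$ and $\bar\T_i$, with $v_A=|u_i|^2$ or $|\bar u_i|^2$. Each multiplet contains three flavors $f$, where $Q$ counts twice and $C$ three times. Their anomalous dimensions, with a factor $1/16\pi^2$ removed, are
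\begin{gather}
\gamma_f=2v_A+Y_f-\tfrac83g_P^2-G_f ,\label{gamma}\\
G_U=\tfrac8{15}g_1^2,\qquad G_D=\tfrac2{15}g_1^2,\qquad G_Q=\tfrac1{30}g_1^2+\tfrac32g_2^2,\qquad G_C=\tfrac83g_3^2 .\nonumber
\end{gather}
In terms of $\Gamma_A=\sum_{f\in A}\gamma_f$, the RG equations are
\begin{equation}\label{flow}
\frac{d\ln v_A}{d\tau}=-2\Gamma_A,\qquad\frac{dx}{d\tau}=-\sum_A\Gamma_A .
\end{equation}

We first need the value of $x(m)$ that corresponds to $\Lambda_3=5$ TeV. We decouple each flavor at its mass and identify $\Lambda_3$ with the pole of the two-loop coupling. With $N_F$ active flavors,
\begin{equation}
\frac{dx}{d\ln\mu}=(9-N_F)\Big(1+\frac3x\Big)+\frac1{16\pi^2}\sum_{\rm active}\gamma .
\end{equation}
Take $\gamma=-\frac83g_P^2$ for the light flavors and $\gamma=0$ for $C$. The right side is then $9+27/x$, $6+10/x$ and $3+1/x$ for $N_F=0$, 3 and 6. The first case integrates to $\ln(\mu/\Lambda_3)=\frac x9-\frac13\ln(1+\frac x3)$, so $x=9.6$ at 9 TeV. The other two give $x=11.6$ at 12 TeV and
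\begin{equation}\label{target}
x(m)\simeq12.3 .
\end{equation}
The terms dropped from $\gamma$ act for only half an e-fold, and shift this number by a few tenths at most for the couplings considered below. As a check, without cubic couplings \eqref{flow} puts the Landau pole at about $m\,e^{x(m)^2/48}\simeq350$ TeV, in agreement with the 300--400 TeV found in \cite{BFK}.

\subsection{Charges with a Trace}\label{sec:trace}

In this subsection only, we turn off the standard model and singlet couplings and allow an arbitrary cubic superpotential $\frac16\lambda_{ijk}\T^i\T^j\T^k$ in the nine flavors, together with one in the antiflavors. Then $\gamma=\rho-\frac83g_P^2$, where $\rho$ is a non-negative $18\times18$ matrix with blocks $\lambda^{*ikl}\lambda_{jkl}$ and its barred analog. The flow obeys
\begin{equation}\label{general}
\frac{d\,\tr\rho}{d\tau}=-6\,\tr(\rho\gamma),\qquad\frac{dx}{d\tau}=-\tr\gamma .
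\end{equation}
At an interacting fixed point both traces vanish. Hence $\tr\gamma^2=\tr(\rho\gamma)-\frac83g_P^2\tr\gamma=0$, and $\rho\propto1$.

Suppose that the superpotential conserves a vector-like charge, given by a Hermitian $9\times9$ matrix $q$, and define
\begin{equation}
\delta=\frac{(\tr q)^2}{9\,\tr q^2}.
\end{equation}
In Appendix \ref{app:trace} we prove that there is no interacting fixed point if $\delta>0$. We also prove that if $\tr\rho\le48g_P^2$ at a scale $M_{\rm UV}$, so that the Yukawa couplings do not exceed their fixed line strength there, then
\begin{equation}\label{nogo}
\ln\frac{M_{\rm UV}}{m}\le\frac{x(m)\,[x(m)+6]}{48\,\delta}.
\end{equation}
Any one pyrma-baryon number has $\delta=1/3$. With \eqref{target}, this allows only about 14 of the required 28 e-folds, for any choice of the remaining cubic terms. This is the obstruction met in \cite{BFK}. The charges $N_1$ and $N_2$ have $\delta=0$ and evade it.

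\subsection{Traceless Charges}

We return to the full model \eqref{W}. Equations \eqref{flow} imply that
\begin{equation}\label{I}
I=x-\frac12\sum_A\ln v_A
\end{equation}
is constant, whatever the standard model and singlet couplings do. The gauge coupling can therefore change only through logarithms of the cubic couplings.

This leads to the following result, proved in Appendix \ref{app:box}.

\medskip
\noindent{\it Suppose that $\ln(\MG/m)\le30$ and that $g_{1,2,3}^2\le3/2$ between $m$ and $\MG$. Choose $10\le x_*\le15$, and put $v_*=32\pi^2/3x_*$ and $w_A=v_A/v_*$. If at $\MG$
\begin{equation}\label{initial}
\tfrac23<w_A<\tfrac32,\qquad x=x_*+\tfrac12\sum_A\ln w_A,\qquad Y_f\le1,
\end{equation}
then at every scale down to $m$
\begin{equation}\label{box}
\tfrac23<w_A<\tfrac32,\qquad|x-x_*|<3\ln\tfrac32<1.22,\qquad Y_f<3.04 .
\end{equation}}

\noindent The middle relation in \eqref{initial} only defines $x_*$ in terms of the initial couplings, so these conditions contain an open set. The hypothesis on the standard model couplings is mild. With superpartners near a TeV, the quantities $x_a=8\pi^2/g_a^2$ are about $(343,189,78)$ at $m$. One-loop running takes them to about $(75,77,78)$ at $\MG$, whereas $g_a^2=3/2$ corresponds to $x_a\simeq53$.

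Now vary $x_*$ at fixed initial $w_A$ and $y_{if}$. We have $x(m)<11.22$ for $x_*=10$ and $x(m)>13.78$ for $x_*=15$. By continuity every intermediate value occurs, including \eqref{target} with a margin of more than one unit on either side. The model therefore confines at 5 TeV with no Landau pole below $\MG$, while conserving $N_1$ and $N_2$.

Raising all the masses by a common factor only shortens the flow. The ratio $\Lambda_3/m=1/3$ can therefore also be reached at any higher mass scale that experiment may require.

Since $g_P^2/16\pi^2\simeq0.04$, higher orders deserve a comment. In the isolated hidden sector, the two-loop term \cite{MV} multiplies $\gamma_f$ by $1-(4v_A+\frac83g_P^2)/16\pi^2$. This factor is positive throughout \eqref{box}, so the flow still points inward at the boundary. Moreover, the invariant extends to all orders. In an NSVZ scheme \cite{NSVZ,KPST}, equations \eqref{flow} hold with the exact $\Gamma_A$ once $dx/d\tau$ is multiplied by $1-3/x$. It follows that
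\begin{equation}
x-\frac12\sum_A\ln\frac{v_A}{g_P^2}
\end{equation}
is constant in the full model. To reach the NSVZ pole at $x=3$ from \eqref{target}, the geometric mean of the ratios $v_A/g_P^2$ would have to fall by a factor $e^{3.1}\simeq22$.

\subsection{Gauge Coupling Unification}

The fields $D_1$ and $D_3$ have the same gauge charges, so interchanging their masses has no effect on one-loop unification. At two loops, the color $\beta$-function of \cite{BFK} can be written as
\begin{equation}\label{color}
\frac{dx_3}{d\tau}=\tfrac{11}5g_1^2+9g_2^2+32g_3^2-4\,\tr(\lambda_u^\dagger\lambda_u+\lambda_d^\dagger\lambda_d)-\big(\Gamma_{\T_3}+\Gamma_{\bar\T_3}\big),
\end{equation}
where $\lambda_{u,d}$ are the quark Yukawa matrices. All dependence on the hidden sector is in the last term, which by \eqref{flow} is a total derivative.

The electroweak couplings behave in the same way. A field with Dynkin index $T_a$ contributes $-2T_a\gamma$ to $dx_a/d\tau$. Write $\gamma_f=\Gamma_A/3+(\gamma_f-\Gamma_A/3)$. By \eqref{gamma}, the second piece contains neither $g_P$ nor $v_A$. The indices of $\T_1$ and $\T_2$ are $(T_1,T_2)=(\frac65,0)$ and $(\frac3{10},\frac32)$. Integrating the first piece, its contributions to $x_a(m)-x_a(\MG)$ are
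\begin{equation}
\delta x_1=\frac{4L_1+L_2}{5},\qquad\delta x_2=L_2,\qquad\delta x_3=L_3,\qquad
L_i=\ln\frac{|u_i\bar u_i|(m)}{|u_i\bar u_i|(\MG)} .
\end{equation}
In the region \eqref{box} we have $|L_i|<\ln\frac94<0.82$. The large hidden sector couplings thus shift each $x_a(\MG)$ by about one percent at most, with no enhancement by the length of the flow.

This differs from the assessment in \cite{BFK}, where a non-zero $u_3$ is said to spoil unification by up to 15\% and $u_3=0$ is preferred. The $\beta$-function printed there leads to the opposite preference, since $u_3$ is what cancels the term $16g_P^2$. For $u_3=\bar u_3=0$ and small singlet couplings, that term contributes $8\int d\ln\mu/x$ to $x_3$. A flow with $\Lambda_3=2$ TeV has $x\lesssim22$ above the thresholds, so the shift is about 10 or more, over ten times our bound.

\section{Conclusion}\label{sec:conc}

The fixed line of the Pyramid Scheme is compatible with the symmetries on which its cosmology was built. Only their embedding in the flavor group has to change. With the masses \eqref{masses}, the existing Lagrangian has a conserved light baryon number and a second charge which stabilizes a hadron. It confines at 5 TeV without a Landau pole, and its strong couplings nearly cancel out of standard model running. Dark matter therefore no longer implies the bound $\Lambda_3\lesssim2$ TeV.

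The symmetry statements are exact, and the bounds on the flow are proved for the RG equations at lowest non-trivial order. Other questions remain open. The selection of the baryonic branch depends on the K\"ahler potential, as it did in the original model, and the pyrmion mass is now a free parameter. We have shown that the stable hadron is neutral in a calculable regime, but not for all masses. We also kept the colored trianon heavy. If it is the lightest, as in \cite{BT1,B14}, the charges and the bounds above threshold are unchanged, but the lightest state carrying $N_2$ is likely to be colored. Finally, we have not computed the relic abundance or direct detection rates, or compared the superpartner spectrum with collider limits.

\appendix

\section{Bounds on the Flow}\label{app:bounds}

\subsection{The Trace Bound}\label{app:trace}

Invariance of the superpotential means that
\begin{equation*}
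q_i^{\ l}\lambda_{ljk}+q_j^{\ l}\lambda_{ilk}+q_k^{\ l}\lambda_{ijl}=0 .
\end{equation*}
Contracting with $\lambda^{*ijk}$ gives $\tr(q\rho)=0$ in the flavor block, and the same holds in the antiflavor block. In each block we may therefore write $\tr\rho=\tr[\rho(1-cq)]$ with $c=\tr q/\tr q^2$. Put $\sigma=1-\delta$, so that $\tr(1-cq)^2=9\sigma$. The Cauchy-Schwarz inequality, applied to the two blocks together, gives
\begin{equation}
(\tr\rho)^2\le18\,\sigma\,\tr\rho^2 .
\end{equation}
If $\sigma=0$ then $\rho=0$, and \eqref{nogo} follows by direct integration. Assume $0<\sigma<1$. Let $s=\tr\rho/48g_P^2$ and let a prime denote $d/d\ln\mu$. Equations \eqref{general} give
\begin{equation}\label{sineq}
xx'=-24(1-s),\qquad(\ln s)'\ge\frac8x\Big(\frac s\sigma-1\Big)+\frac{x'}x .
\end{equation}
The gauge coupling is stationary only at $s=1$, and there $s'>0$. So there is no interacting fixed point. It also follows that $s\le1$ at $M_{\rm UV}$ implies $s\le1$, and hence $x'\le0$, at all lower scales.

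Define $h=\max\{0,\ln(s/\sigma)\}$, which lies between 0 and $\ln(1/\sigma)$. Almost everywhere,
\begin{equation}\label{hineq}
(x+3\sigma)x'-3\sigma xh'\le-24\,\delta .
\end{equation}
For $s\le\sigma$ this follows from the first relation in \eqref{sineq} and $x'\le0$. For $s>\sigma$ the second relation bounds the left side by $xx'-24(s-\sigma)=-24\delta$.

Now integrate \eqref{hineq} from $m$ to $M_{\rm UV}$. Integration by parts gives
\begin{equation*}
\int xh'\,d\ln\mu=\big[xh\big]_m^{M_{\rm UV}}+\int h\,|x'|\,d\ln\mu\le x(m)\ln\frac1\sigma ,
\end{equation*}
and therefore
\begin{equation}
24\,\delta\ln\frac{M_{\rm UV}}m\le\frac12x(m)^2+3\sigma\Big(1+\ln\frac1\sigma\Big)x(m).
\end{equation}
Since $\sigma(1+\ln\frac1\sigma)\le1$, this proves \eqref{nogo}.

\subsection{Trapping Near the Fixed Line}\label{app:box}

Follow the flow down from $\MG$, and suppose that some $w_A$ first reaches $2/3$ or $3/2$ at $\tau_0\le30/16\pi^2<0.19$. We bound the other couplings for $\tau\le\tau_0$ and derive a contradiction.

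Because \eqref{I} is constant, the relation $x=x_*+\frac12\sum_A\ln w_A$ holds at all scales. Hence $|x-x_*|\le3\ln\frac32$, and since $x_*\ge10$,
\begin{equation}\label{xbound}
0.891<x_*/x<1.139 .
\end{equation}

The one-loop anomalous dimension matrix of the singlets is non-negative, since they have no gauge interactions. The RG equation for $y_{if}$ then implies
\begin{equation}
\frac{dY_f}{d\tau}\le-2(\gamma_f+\gamma_{\bar f})Y_f .
\end{equation}
For $f\in\T_i$ define $\eta_f=Y_f/|u_i\bar u_i|^{2/3}$, and let $\langle\cdot\rangle$ denote the average over the three flavors of $\T_i$. By \eqref{gamma} and \eqref{flow}, the large couplings cancel in the evolution of $\eta_f$, leaving
\begin{equation}
\frac{d\eta_f}{d\tau}\le4\eta_f\big[(G_f-\langle G\rangle)-(Y_f-\langle Y\rangle)\big].
\end{equation}
A flavor with the largest $\eta_f$ in its multiplet has $Y_f\ge\langle Y\rangle$. The difference $G_f-\langle G\rangle$ is at most $\frac4{15}g_1^2$ in $\T_1$, at most $\max\{\frac12g_2^2,\frac1{15}g_1^2\}$ in $\T_2$, and zero in $\T_3$. None of these exceeds $3/4$. The largest $\eta_f$ in each multiplet therefore grows no faster than $e^{3\tau}$. Since $|u_i\bar u_i|$ has grown by at most $9/4$,
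\begin{equation}\label{Ybound}
Y_f\le e^{0.57}\,(9/4)^{2/3}<3.04 .
\end{equation}
The remaining Yukawa couplings cannot diverge toward the infrared, because only the bounded couplings $g_{1,2,3}$ drive their growth.

Finally, \eqref{gamma} gives
\begin{equation}
\frac{\Gamma_A}{6v_*}=w_A-\frac{x_*}x+\frac1{6v_*}\sum_{f\in A}(Y_f-G_f).
\end{equation}
Here $6v_*=64\pi^2/x_*>42.1$, $\sum_fG_f\le12$, and $\sum_fY_f<9.12$ by \eqref{Ybound}. Using \eqref{xbound} we obtain
\begin{eqnarray*}
w_A=\tfrac32 &\Rightarrow& \Gamma_A/6v_*>1.5-1.139-0.286>0,\\
w_A=\tfrac23 &\Rightarrow& \Gamma_A/6v_*<0.667-0.891+0.217<0 .
\end{eqnarray*}
By \eqref{flow}, $w_A$ is strictly decreasing at the upper boundary and strictly increasing at the lower one. It cannot reach either boundary from inside, so $\tau_0$ does not exist. The bounds above then hold along the whole flow, which proves \eqref{box}.

\end{document}
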